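# The algebra of twisted cell-zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integrals of multiple polylogarithms over the cells of $\mathfrak M_{0,n}(\mathbb R)$, twisted by complex powers of the boundary equations. For every $n\ge4$ and in every weight, we determine all algebraic relations between these integrals as functions of the exponents. Apart from linear relations, they are generated by one non-commutative determinant formula. For $n\geq 5$ we deduce this from a general theorem, which applies to every regular singular connection on $\mathfrak M_{0,n}$, or on a suitable dense open subset of any variety. If $R$ is the monodromy algebra of the connection and $N$ is the absolute Euler characteristic, then the difference Galois group of the twisted periods contains the commutator subgroup of $\mathrm{GL}_N(R)$.

Mathematics Subject Classification: 11M32, 12H10, 14F10, 33C70

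## 1. Introduction

Let $\ell=n-3$, and let $t_1,\dots,t_\ell$ be the simplicial coordinates on $\mathfrak M_{0,n}$. A cell-zeta value is a convergent integral of a logarithmic $\ell$-form over a connected component $X$ of $\mathfrak M_{0,n}(\mathbb R)$. These numbers span the algebra of multiple zeta values [Br]. Brown, Carr and Schneps [BCS] asked for a complete list of the relations between them.

Write $u_1,\dots,u_k$ for the $k=n(n-3)/2$ functions $t_i$, $1-t_i$ and $t_j-t_i$ $(i<j)$, and put $u^s=\prod u_a^{s_a}$. Cell-zeta values are the values at $s=0$ of special cases of the integrals
$$\int_X u^s\,L\,\omega, \tag{1.1}$$
where $\omega$ is a regular $\ell$-form and $L$ is a multiple polylogarithm on $\mathfrak M_{0,n}$. We call the meromorphic functions (1.1) *twisted cell-zeta values*. For $L=1$ they are the Koba–Nielsen integrals of string theory. For general $L$ they are the building blocks of string amplitudes in anti-de Sitter space [ANS], [NPST].

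In this paper we answer the question of [BCS] for the functions (1.1). The answer concerns the integrals themselves, and does not depend on any transcendence conjecture.

### 1.1. Main results

**1.1.1. Polylogarithms.** Put $\Omega=\sum_a e_a\,d\log u_a$. Let $\mathcal U$ be the graded $\mathbb C$-algebra generated by $e_1,\dots,e_k$, subject to the quadratic relations $\Omega\wedge\Omega=0$. Fix $w\ge 0$, and let $R$ be the quotient of $\mathcal U$ by the elements of degree $>w$. Let $\mathfrak m$ be its augmentation ideal. The coordinates of an invertible $R$-valued solution of $dL=\Omega L$ span the multiple polylogarithms of weight $\le w$.

A boundary divisor $D$ of $\overline{\mathfrak M}_{0,n}$ corresponds to a partition of the marked points into sets of sizes $p$ and $n-p$. We set
$$s_D=\sum_a \operatorname{ord}_D(u_a)s_a,\qquad e_D=\sum_a\operatorname{ord}_D(u_a)e_a,\qquad n_D=(p-2)!\,(n-p-2)!.$$

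**1.1.2. The period matrix.** Let $N=\ell!$, and let $X_1,\dots,X_N$ be the cells contained in the unit cube. On each $X_j$, choose branches of the $\log u_a$ and an invertible solution $L_j$. For suitable cell-forms $\omega_1,\dots,\omega_N$, the matrix
$$P(s)=\Big(\int_{X_j}u^sL_j\,\omega_i\Big)_{i,j}$$
is a meromorphic function with values in $\mathrm{GL}_N(R)$.

Let $K$ be the field generated by $s_1,\dots,s_k$ and all $\mathbb Z^k$-periodic meromorphic functions on $\mathbb C^k$. Every integral (1.1) of weight $\le w$ is a $K$-linear combination of the $N^2\dim R$ coordinates of $P$ (§2.3). So it suffices to find the relations between these coordinates.

**1.1.3. The determinant relations.** Let $[R,R]$ be the linear span of the commutators, and let $\mathfrak c=\mathfrak m/[R,R]$ be the space of cyclic words. Let $\mathfrak b\subset\mathfrak c$ be the span of the powers $e_D^{\,j}$, for all $D$ and $j\ge1$. If $g\in\mathrm{GL}_N(R)$ has reduction $g_0$ modulo $\mathfrak m$, put
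$$\lambda(g)=\operatorname{tr}\log(g_0^{-1}g)\in\mathfrak c .$$
As usual, $\psi=\Gamma'/\Gamma$.

**Theorem A.** *Let $n\ge4$ and $w\ge0$.*

*(i) We have*
$$\lambda(P)-\sum_D n_D\sum_{j\ge1}\frac{\psi^{(j-1)}(s_D)}{j!}\,e_D^{\,j}\ \in\ \mathfrak c\otimes K .$$
*In particular, $\tau(\lambda(P))$ is an element $\kappa_\tau$ of $K$ for every linear form $\tau$ on $\mathfrak c/\mathfrak b$.*

*(ii) After inverting $\det P_0$, the equations $\tau(\lambda(P))=\kappa_\tau$ generate the ideal of all polynomial relations over $K$ between the coordinates of $P$.*

*Hence the twisted cell-zeta values of weight $\le w$ generate an extension of $K$ of transcendence degree*
$$N^2\dim R-\dim\mathfrak c+\dim\mathfrak b .$$

For $n=4$ the $\kappa_\tau$ vanish for the standard normalization. In each weight $j\ge2$ there are then $2^j$ new functions, and the number of new relations is the number of binary necklaces of length $j$, minus $3$ (§5.3).

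**1.1.4. Arbitrary varieties and coefficients.** Let $T$ be an algebraic torus. A smooth irreducible closed subvariety $U\subset T$ is a *Sidon variety* if the map
$$\delta:U\times U\to T,\qquad (z,z')\mapsto z/z'$$
is injective outside the diagonal.

A *coefficient system* on $U$ consists of a finite-dimensional $\mathbb C$-algebra $R$ and a regular singular connection $\mathcal V$ with a horizontal left action of $R$. We require that the fibres of $\mathcal V$ be free of rank one over $R$, and that the monodromy span the $R$-linear endomorphisms of a fibre. The regular representation of any finite-dimensional quotient of $\mathbb C[\pi_1(U)]$ gives such a system, so every local system is covered. The connection defined by $\Omega$ is an example.

**Theorem B.** *Let $U$ be a Sidon variety with $N=|\chi(U)|\ge2$, and let $(R,\mathcal V)$ be a coefficient system on $U$. Then the twisted cohomology of $\mathcal V$ is free of rank $N$ over $R\otimes\mathbb C(s)$. Its difference Galois group contains the commutator subgroup $\mathrm{SL}_N(R)$ of $\mathrm{GL}_N(R)$.*

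*Consequently, for any invertible meromorphic solution of its difference equations, all algebraic relations over $K$ come from the abelian quotient $\mathrm{GL}_N(R)/\mathrm{SL}_N(R)$.*

We show that Theorem B applies to $\mathfrak M_{0,n}$ for $n\ge5$, and to arbitrarily small dense open subsets of every variety of positive dimension. The case of $\mathfrak M_{0,4}$, where $N=1$, needs a different argument.

In §2 we set up the difference equations. Theorem B is proved in §3, and the determinant is computed in §4. In §5 we treat four points, prove Theorem A, and give examples.

### 1.2. Relation to earlier work and conjectures

Ordinary determinants of twisted periods were expressed by gamma factors by Varchenko [V], Douai and Terao [DT], Loeser and Sabbah [LS1], and Saito and Terasoma [ST]. Theorem A(i) is a version of their formulae over a non-commutative ring. Our main point is that there are no further relations.

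Linear relations between the integrals (1.1) are studied in [ANS] and [NPST]. Earlier independence results include Hölder's theorem on $\Gamma$ and its Galois-theoretic extensions [HS]. Markarian [Ma] computes the Galois group of the Mellin transform of the Knizhnik–Zamolodchikov equation in one exponent, and recovers the independence of harmonic sums due to Ablinger and Schneider.

The use of the Sidon property to obtain a large Tannakian group for a *simple* object, through Larsen's alternative, is due to Katz [Ka] and to Forey, Fresán and Kowalski [FFK]. Proposition 3.5 is their argument. The new step is to apply the property to non-semisimple objects. It then identifies the Lie algebra of the Galois group, up to trivial constituents, with the matrices over a two-sided ideal of $R$.

Our results concern functions of $s$. They do not settle the conjectures of [BCS] about the numbers obtained at $s=0$, or the comparison with the double shuffle relations proposed there.

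## 2. The difference equations associated to twisted periods

### 2.1. Galois groups

Let $F=\mathbb C(s_1,\dots,s_k)$, on which $m\in\mathbb Z^k$ acts by the translation $\sigma^m$. A *difference module* is a finite-dimensional $F$-vector space with a semilinear action of $\mathbb Z^k$. We call it *unipotent* if all its composition factors are trivial.

Let $M$ be a difference module with an action of a finite-dimensional algebra $R$, which is free over $R\otimes F$ with basis $\omega_1,\dots,\omega_N$. Write $\sigma^m\omega_i=\sum_j(A_m)_{ij}\omega_j$. The associated system is
$$Y(s+m)=A_m(s)Y(s),\qquad A_m\in\mathrm{GL}_N(R\otimes F). \tag{2.1}$$
We use the following facts of Picard–Vessiot theory ([PS] for $k=1$, [HS] in general).

- There is a simple difference ring $S$, with constants $\mathbb C$, generated over $F$ by the coordinates of a solution $Y\in\mathrm{GL}_N(R\otimes S)$ and of its inverse. Its automorphism group is a closed subgroup $G\subset\mathrm{GL}_N(R)$, acting by $Y\mapsto Yg$. The scheme $\operatorname{Spec}S$ is a $G$-torsor over $F$, and $S^G=F$.
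- The tensor category generated by $M$ is the category of representations of $G$. For a two-sided ideal $\mathfrak a\subset R$, the module $\operatorname{Hom}_R(M,\mathfrak aM)$ corresponds to $\mathrm{Mat}_N(\mathfrak a)$ with the conjugation action.
- If $B$ is a $\mathbb C$-algebra with trivial action, every difference ideal of $S\otimes_{\mathbb C}B$ is generated by an ideal of $B$.

**Lemma 2.1.** *If the Galois group of a difference module is finite, then it is abelian.*

*Proof.* In this case $S$ is a product of finite extensions of $F$, permuted transitively by $\mathbb Z^k$. A factor is stable under a sublattice $\Lambda$ of finite index. Its branch divisor in $\mathbb A^k$ is $\Lambda$-invariant, hence empty, so the factor is $F$. Therefore $G=\mathbb Z^k/\Lambda$. ∎

**Lemma 2.2.** *Let $P$ be an invertible meromorphic solution of (2.1), and let $W\subset\mathrm{GL}_N(R)_K$ be its Zariski closure over $K$. Then $\dim W\ge\dim G$. If $H\subset G$ is a closed normal subgroup of $\mathrm{GL}_N(R)$, then $HW=W$.*

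*Proof.* Let $K_0$ be the field of periodic meromorphic functions. The $s_a$ are algebraically independent over $K_0$, since $\mathbb Z^k$ is Zariski dense. Let $Z$ be the generic element of $\mathrm{GL}_N(R)$, with $\sigma^mZ=A_mZ$. Then $C=Y^{-1}Z$ is invariant, and $S\otimes_FK[Z^{\pm1}]$ is a localization of $S\otimes_{\mathbb C}K_0[C^{\pm1}]$.

The ideal of $W$ is a difference ideal. So after extending scalars to $S\otimes_F K$, we have $W=YW_0$ with $W_0$ defined over $K_0$. Since $W$ is defined over $K$, the action of $G$ on $S$ gives $GW_0=W_0$. Both assertions follow. ∎

### 2.2. Mellin transforms

Let $T=\mathbb G_m^k$, with coordinates $u_a$. The global sections of a holonomic $\mathcal D_T$-module $\mathcal K$ carry the operators $s_a=-u_a\partial_a$ and $\sigma^m=u^m$. Put
$$\operatorname{Mel}(\mathcal K)=F\otimes_{\mathbb C[s]}\Gamma(T,\mathcal K).$$
All our $\mathcal D$-modules are regular, and we identify them with perverse sheaves. We need the following results.

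**(M1)** [LS1], [LS2]. The functor $\operatorname{Mel}$ is exact, and $\operatorname{Mel}(\mathcal K)$ is a difference module of dimension $\chi(T,\mathcal K)$. Let $f:Y\to T$ be a morphism with $Y$ smooth and affine, and let $\mathcal W$ be a connection on $Y$. Then $\operatorname{Mel}(\mathcal H^0f_*\mathcal W)$ is the twisted de Rham cohomology $H^{\dim Y}(Y,\mathcal W\otimes f^s)$ over $F$.

**(M2)** [GL], [Kr]. For a generic rank one local system $\mathcal L$, we have $H^j_c(T,\mathcal K\otimes\mathcal L)\simeq H^j(T,\mathcal K\otimes\mathcal L)$, and these groups vanish for $j\ne0$. If $\mathcal K$ is simple and $\chi(T,\mathcal K)=0$, its support is invariant under a non-trivial subtorus.

Every submodule of $\operatorname{Mel}(\mathcal K)$ is the Mellin transform of its inverse image in $\mathcal K$. The Mellin transform of the skyscraper at $1$ is trivial.

Let $U\subset T$ be smooth, irreducible and closed, of dimension $\ell$. For a regular singular connection $\mathcal V$ on $U$, put
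$$M(\mathcal V)=H^\ell(U,\mathcal V\otimes u^s).$$
By (M1), this functor is exact, and $\dim M(\mathcal V)=N\operatorname{rk}\mathcal V$ with $N=(-1)^\ell\chi(U)$. If $\mathcal V$ is irreducible and $N>0$, then $M(\mathcal V)$ is simple.

**Lemma 2.3.** *For a coefficient system $(R,\mathcal V)$, the module $M(\mathcal V)$ is free of rank $N$ over $R\otimes F$.*

*Proof.* For a finite-dimensional right $R$-module $Q$, we have $Q\otimes_RM(\mathcal V)=M(Q\otimes_R\mathcal V)$. This is exact in $Q$, so $M(\mathcal V)$ is projective. Its dimension is $N\dim Q$, so $M(\mathcal V)$ has the same largest semisimple quotient as $(R\otimes F)^N$. ∎

### 2.3. The equations satisfied by cell integrals

Take $U=\mathfrak M_{0,n}$, embedded in $T$ by the functions $u_a$ of §1. Then $N=\ell!$. Let $R$ be as in §1.1.1, and give $\mathcal V=\mathcal O_U\otimes R$ the connection $\nabla r=r\Omega$. A loop around $u_a=0$ acts by right multiplication by $1-2\pi ie_a$ modulo $\mathfrak m^2$. Hence $(R,\mathcal V)$ is a coefficient system.

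The linear forms $s_D$ attached to the $k$ faces of a cell form a basis, because the dihedral coordinates form a basis of the units modulo constants [Br]. When their real parts are large, the integrals over that cell converge and Stokes' formula has no boundary terms. Integration against $u^sL$ then factors through $M(\mathcal V)$. So the integrals of a basis satisfy (2.1), and this continues them meromorphically to $\mathbb C^k$.

The $X_j$ are the bounded chambers of the arrangement $\prod u_a=0$. By [V] and [DT], there are $N$ logarithmic forms whose twisted integrals over these chambers have non-zero determinant. Cell-forms span the logarithmic forms [BCS], so we may choose cell-forms $\omega_i$ with $\det P_0\ne0$. They form a basis of $M(\mathcal V)$ modulo $\mathfrak m$, hence a basis of $M(\mathcal V)$.

Thus $P$ is an invertible solution of (2.1). The column of integrals over any other cell is also a solution, so it equals $P$ times a periodic vector. This proves the linear reduction stated in §1.1.2.

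## 3. Sidon varieties and Galois groups

### 3.1. The Sidon property

**Proposition 3.1.** *The moduli space $\mathfrak M_{0,n}\subset T$ is a Sidon variety.*

*Proof.* To two distinct points $t,t'$, attach the points
$$p_0=(0,0),\qquad p_i=(t_i',t_i)\quad(1\le i\le \ell),\qquad p_{\ell+1}=(1,1)$$
of $\mathbb C^2$. The coordinates of $\delta(t,t')$ are the slopes of the lines $p_ip_j$. We show that these slopes determine the points.

The slope of $p_0p_i$ tells us whether $p_i$ lies on the diagonal. If it does not, then $p_i$ is the intersection of two distinct known lines, through $p_0$ and $p_{\ell+1}$. At least one $p_i$ is of this kind. Each remaining point $p_j$ is the intersection of the diagonal with the line $p_ip_j$, which is now known. ∎

**Corollary 3.2.** *Every irreducible complex variety of positive dimension has arbitrarily small dense open subsets which embed as Sidon varieties with $N\ge2$.*

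*Proof.* Take a smooth affine open subset, and distinct non-constant generators $t_i$ of its coordinate ring. Inverting the $t_i$, $1-t_i$ and $t_j-t_i$ gives a closed subvariety $U$ of some $\mathfrak M_{0,n}$. It is a Sidon variety by Proposition 3.1.

A Sidon variety is not invariant under any non-trivial translation, so it has $N\ge1$ by (M2). Now remove a non-empty smooth hypersurface $f=0$ from $U$, and add $f$ to the torus coordinates. The result is again a Sidon variety. So is each component of the hypersurface, and therefore $N$ increases by at least $1$. ∎

### 3.2. Submodules of the endomorphism module

For the rest of §3, let $U\subset T$ be a Sidon variety of dimension $\ell$ with $N\ge 2$. For a regular singular connection $\mathcal W$ on $U\times U$, put
$$E(\mathcal W)=H^{2\ell}(U\times U,\mathcal W\otimes\delta^s)=\operatorname{Mel}(\mathcal H^0\delta_*\mathcal W).$$

Choose a normal crossing compactification $\overline U$. Since $U$ is closed in $T$, some $u_a$ has non-zero order along each boundary component. Hence $\delta^s$ has a non-constant exponent along every boundary component of $\overline U\times\overline U$. For generic $s$, the cohomology of $\mathcal W\otimes\delta^s$ therefore agrees with its cohomology with compact supports, and is concentrated in degree $2\ell$. In particular, $E$ is exact.

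The Künneth formula and Poincaré duality give a functorial isomorphism of difference modules
$$E(\mathcal V\boxtimes\mathcal V^\vee)=\operatorname{End}_F\big(M(\mathcal V)\big). \tag{3.1}$$
Let $Z$ be the closure of the image of $\delta$.

**Lemma 3.3.** *A composition factor of $\mathcal H^0\delta_*\mathcal W$ whose support is smaller than $Z$ has zero or trivial Mellin transform.*

*Proof.* By the long exact sequence, we may assume that $\mathcal W$ is irreducible. By (M2) and the preceding discussion, the cone of $\delta_!\mathcal W\to\delta_*\mathcal W$ has no cohomology after a generic twist. By (M2) again, its perverse cohomology sheaves have Euler characteristic zero. So if $\mathcal J$ is the image of
$$\mathcal H^0\delta_!\mathcal W\longrightarrow\mathcal H^0\delta_*\mathcal W,$$
then the quotient by $\mathcal J$ has zero Mellin transform.

Over $T\setminus\{1\}$ the map $\delta$ is injective. It factors there as an open immersion $j$ followed by a finite map $f$ which is birational onto its image. The restriction of $\mathcal J$ is $f_*j_{!*}\mathcal W$. This is the intersection complex of an irreducible local system on a dense open subset of $Z$, so it is simple. All other composition factors of $\mathcal J$ are therefore skyscrapers at $1$. ∎

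We call two submodules $E',E''$ of a difference module *commensurable* if $(E'+E'')/(E'\cap E'')$ is unipotent.

**Proposition 3.4.** *Every submodule of $E(\mathcal W)$ is commensurable with $E(\mathcal W')$ for some subconnection $\mathcal W'\subset\mathcal W$.*

*Proof.* Write the submodule as $\operatorname{Mel}(\mathcal K)$, with $\mathcal K\subset\mathcal H^0\delta_*\mathcal W$. Choose an open set $V\subset T$, meeting $Z$, over which $\delta$ is a closed immersion. By Kashiwara's equivalence, $\mathcal K|_V$ comes from a subconnection of $\mathcal W$ on $\delta^{-1}(V)$. This extends to a subconnection $\mathcal W'$ on $U\times U$, since the map on fundamental groups is surjective.

Let $\mathcal K'$ be the image of $\mathcal H^0\delta_*\mathcal W'$. The module $(\mathcal K+\mathcal K')/(\mathcal K\cap\mathcal K')$ vanishes on $V$, so its Mellin transform is unipotent by Lemma 3.3. ∎

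**Proposition 3.5.** *If $\mathcal V$ is irreducible of rank $r$, then the Galois group of $M(\mathcal V)$ contains $\mathrm{SL}_{Nr}$.*

*Proof.* The module $M(\mathcal V)$ is simple, so its Galois group $G$ is reductive and $\mathfrak{sl}_{Nr}$ has no trivial constituent. The connection $\mathcal V\boxtimes\mathcal V^\vee$ is irreducible. By (3.1) and Proposition 3.4, every submodule of $\operatorname{End}_F(M(\mathcal V))$ is unipotent or has unipotent quotient. Hence $\mathfrak{sl}_{Nr}$ is an irreducible representation of $G$.

It follows that $G$ contains $\mathrm{SL}_{Nr}$ or is finite modulo scalars. In the second case, $G$ acts on $\mathfrak{sl}_{Nr}$ through an abelian group, by Lemma 2.1. This contradicts irreducibility, since $(Nr)^2-1\ge3$. ∎

### 3.3. Proof of Theorem B

Put $M=M(\mathcal V)$, $A=\mathrm{Mat}_N(R)$ and $\mathfrak g=\operatorname{Lie}G\subset A$. In view of Lemmas 2.2 and 2.3, we must show that $\mathfrak g\supset[A,A]$.

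*Step 1. The ideal attached to $\mathfrak g$.* Let
$$\mathcal W=\mathcal Hom_R(\mathrm{pr}_2^*\mathcal V,\mathrm{pr}_1^*\mathcal V).$$
By (3.1) and exactness, $E(\mathcal W)=\operatorname{End}_R(M)$. The fibre of $\mathcal W$ at a diagonal point is $R^{\mathrm{op}}$. The two copies of $\pi_1(U)$ act on it by left and right multiplication, each through a spanning set. So the subconnections of $\mathcal W$ correspond to the two-sided ideals $\mathfrak a$ of $R$, and $E$ sends them to the modules $\operatorname{Hom}_R(M,\mathfrak aM)$.

Now $\mathfrak g$ is a subrepresentation of $A$. By Proposition 3.4, it is commensurable with $\mathrm{Mat}_N(\mathfrak a)$ for some ideal $\mathfrak a$.

*Step 2. The ideal is $R$.* Let $\mathfrak p$ be a maximal two-sided ideal, with $R/\mathfrak p=\mathrm{Mat}_r(\mathbb C)$. Then $\mathcal V/\mathfrak p\mathcal V$ is a sum of copies of an irreducible connection of rank $r$. By Proposition 3.5, the image of $\mathfrak g$ in $\mathrm{Mat}_N(R/\mathfrak p)$ contains $\mathfrak{sl}_{Nr}$, which is a non-trivial irreducible representation of $G$.

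If $\mathfrak a\subset\mathfrak p$, this image would be a quotient of the unipotent representation $\mathfrak g/(\mathfrak g\cap\mathrm{Mat}_N(\mathfrak a))$, which is impossible. Hence $\mathfrak a=R$, and $A/\mathfrak g$ is unipotent.

*Step 3. The commutators.* Write $A/\operatorname{rad}A=\prod_i\mathrm{Mat}_{Nr_i}(\mathbb C)$. Since $A/\mathfrak g$ is unipotent, the image of $\mathfrak g$ in this product contains $\bigoplus_i\mathfrak{sl}_{Nr_i}$. So a Levi subalgebra of $\mathfrak g$ is also a Levi subalgebra of $A$.

Choose a Wedderburn splitting of $R\to R/\operatorname{rad}R$. It gives a Levi subalgebra of $A$ which contains $\mathfrak{sl}_N(\mathbb C)\otimes1$. By Malcev's theorem, after conjugating $G$ we may assume that $\mathfrak g\supset\mathfrak{sl}_N(\mathbb C)\otimes1$. Conjugation does not change $[A,A]$.

This semisimple Lie algebra acts on $A/\mathfrak g$ with trivial composition factors, so it acts trivially. Therefore
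$$\mathfrak g\supset[\mathfrak{sl}_N(\mathbb C)\otimes 1,A]=\mathfrak{sl}_N(\mathbb C)\otimes R.$$
Since $N\ge2$, it follows that $\mathfrak g$ also contains $[aE_{12},bE_{21}]=abE_{11}-baE_{22}$ for all $a,b\in R$. Thus $\mathfrak g$ contains every matrix with trace in $[R,R]$, and these matrices form $[A,A]$. ∎

**Corollary 3.6.** *Let $n\ge5$, and omit any one entry of the matrix $P_0$ of Koba–Nielsen integrals. The other $N^2-1$ entries, together with all their partial derivatives, are algebraically independent over $K$.*

*Proof.* Apply Theorem B to the commutative algebra $R=\mathbb C[e_1,\dots,e_k]/(e)^{w+1}$ and the solution $P_0(s+e)$. Its Zariski closure is a union of fibres of $\det:\mathrm{GL}_N(R)\to R^\times$. Each fibre projects dominantly onto any $N^2-1$ of the entries. Since $w$ is arbitrary, the result follows. ∎

## 4. The non-commutative determinant

From now on $U=\mathfrak M_{0,n}$ with $n\ge4$, and $R$ is as in §1.1.1. By the Campbell–Hausdorff formula,
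$$\operatorname{Det}:\mathrm{GL}_N(R)\to\mathbb G_m\times\mathfrak c,\qquad g\mapsto(\det g_0,\lambda(g))$$
is a surjective homomorphism. Its kernel is connected and has Lie algebra $[A,A]$, so it is $\mathrm{SL}_N(R)$. We write the target multiplicatively. For $m\in\mathbb Z^k$, let $m_D=\operatorname{ord}_D(u^m)$.

### 4.1. The determinant of the difference equations

**Proposition 4.1.** *There are an element $b\in F^\times\times(\mathfrak c\otimes F)$ and constants $c_m\in\mathbb C^\times$ such that*
$$\operatorname{Det}A_m=c_m\,\frac{b(s+m)}{b(s)}\prod_D\operatorname{Det}\left(\frac{\Gamma(s_D+m_D+e_D)}{\Gamma(s_D+e_D)}\right)^{n_D}. \tag{4.1}$$

*Proof.* The map $\operatorname{Det}$ factors through $K_1(R\otimes F)$. We use determinants of perfect complexes over the local ring $R\otimes F$, that is, Whitehead torsion [Mi]. We push them out along $\operatorname{Det}$ and work modulo $\mathbb C^\times$. They are invariant under quasi-isomorphisms and multiplicative in finite filtrations. We call a trivialization of the determinant a *volume*.

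For a boundary divisor $E=\sum a_DD$, let
$$C_E=\Omega^\bullet_{\overline{\mathfrak M}_{0,n}}(\log)(-E)\otimes R\otimes F,$$
with the twisted differential. Filter this complex by the degree of forms. The cohomology of each graded piece is obtained by extension of scalars from $\mathbb C$. So $R\Gamma(C_E)$ has a canonical volume $v_E$.

Consider the quotient $C_E/C_{E+D}$. As in [EV], refine its filtration using the residue sequences
$$0\to\Omega^p_D(\log)\to\Omega^p(\log)|_D\to\Omega^{p-1}_D(\log)\to0,$$
and pair the subsheaf in degree $p$ with the quotient in degree $p+1$. This gives a filtration whose graded pieces are two-term complexes
$$\mathcal F_p\otimes R\otimes F\longrightarrow\mathcal F_p\otimes R\otimes F,\qquad\mathcal F_p=\Omega^p_D(\log)\otimes\mathcal O(-E)|_D,$$
in degrees $p$ and $p+1$. The arrow is right multiplication by the residue $s_D+a_D+e_D$, which is invertible. Hence all the $C_E$ compute $M(\mathcal V)[-\ell]$, and we may regard each $v_E$ as a volume on $M(\mathcal V)$.

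Let $D^\circ$ be the open stratum of $D$. By the Riemann–Roch and logarithmic Gauss–Bonnet formulae,
$$\sum_p(-1)^p\chi(D,\mathcal F_p)=\chi(D^\circ)=(-1)^{\ell-1}n_D .$$
Multiplicativity of determinants now gives
$$v_{E+D}=\operatorname{Det}(s_D+a_D+e_D)^{n_D}\,v_E. \tag{4.2}$$
The sign of the exponent does not depend on $\ell$ or $D$, since $M(\mathcal V)$ sits in degree $\ell$. It can be read off from Euler's beta integral.

Finally, $\sigma^m$ is a semilinear filtered isomorphism $C_0\to C_{\operatorname{div}u^m}$, which is defined over $\mathbb C$ on the graded pieces. Thus $\sigma^mv_0=v_{\operatorname{div}u^m}$. Write the volume of the basis $(\omega_i)$ as $b\,v_0$, and apply (4.2) repeatedly. ∎

### 4.2. The abelian quotient of the Galois group

**Lemma 4.2.** *Each $s_D$ is a primitive integral linear form, and no two of them are proportional.*

*Proof.* Choose two marked points on each side of the partition defining $D$, and forget the others. The resulting map to $\overline{\mathfrak M}_{0,4}$ sends $D$ to a cusp, with multiplicity one. So $s_D$ is primitive.

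If $D'\ne D$, we can choose the four points so that $D'$ is not sent to this cusp. On the units pulled back from $\mathfrak M_{0,4}$, the valuation $\operatorname{ord}_{D'}$ is then zero or is the order at another cusp. Hence $\operatorname{ord}_D$ is not a multiple of it. ∎

**Proposition 4.3.** *We have $\operatorname{Det}(G)=\mathbb G_m\times\mathfrak b$.*

*Proof.* First note that
$$\operatorname{Det}\Gamma(s_D+e_D)=\Big(\Gamma(s_D),\ \sum_{j\ge1}\frac{\psi^{(j-1)}(s_D)}{j!}e_D^{\,j}\Big). \tag{4.3}$$
Let $\tau$ be a linear form on $\mathfrak c$. The character $\tau\lambda$ vanishes on $G$ if and only if $\tau\lambda(Y)\in F$. This holds if and only if $\tau\lambda(A_m)=h(s+m)-h(s)$ for some $h\in F$ and all $m$. By (4.1), that is the case when $\tau(\mathfrak b)=0$.

Suppose instead that $\tau(e_D^{\,j})\ne0$. Choose $m$ with $m_D=1$, and linear coordinates $(s_D,s')$ in which $s'$ is invariant under translation by $m$. Regard elements of $F$ as rational functions of $s_D$. Let $\rho$ be the sum, over all $a\in\mathbb Z$, of the coefficients of $(s_D-a)^{-j}$ in the partial fraction expansion.

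The functional $\rho$ vanishes on every difference $h(s+m)-h(s)$. By Lemma 4.2, it also vanishes on the terms of (4.1) coming from divisors other than $D$. Hence
$$\rho\big(\tau\lambda(A_m)\big)=n_D\,\frac{(-1)^{j-1}}{j}\,\tau(e_D^{\,j})\ne0 .$$
This proves that $\lambda(G)=\mathfrak b$.

Now replace $\rho$ by the sum of the orders at the points $s_D\in\mathbb Z$. The same argument shows that no non-zero power of $\det g_0$ is trivial on $G$. A closed subgroup of $\mathbb G_m\times\mathfrak b$ which surjects onto both factors is the whole group. ∎

## 5. The complete set of relations

### 5.1. The Galois group for $\mathfrak M_{0,4}$

Here $\mathcal U=\mathbb C\langle x,y\rangle$ and $\Omega=x\,d\log z+y\,d\log(1-z)$. Normalize $L$ by $L(z)z^{-x}\to1$ as $z\to0$. We write $(s,t)$ for the exponents, so that
$$P(s,t)=\int_0^1z^{s-1}(1-z)^{t-1}L(z)\,dz .$$
Stokes' formula gives $(s+x)P(s,t+1)=(t+y)P(s+1,t)$. Since $P(s,t)=P(s+1,t)+P(s,t+1)$, we obtain
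$$A_{(1,0)}=(s+t+x+y)^{-1}(s+x),\qquad A_{(0,1)}=(s+t+x+y)^{-1}(t+y). \tag{5.1}$$

**Lemma 5.1.** *Let $\mathfrak s\subset\mathcal U$ be the Lie algebra generated by all $x^j$ and $y^j$, for $j\ge1$. Then $[\mathfrak s,\mathfrak s]=[\mathcal U,\mathcal U]$.*

*Proof.* We use induction on the degree. Let $\phi$ be a linear form on $\mathcal U_d$ which vanishes on $[\mathfrak s,\mathfrak s]$, and put $\alpha(v)=\phi([x,v])$. By induction, all commutators of degree $<d$ lie in $\mathfrak s$. So $\alpha$ vanishes on commutators.

For a commutator $v$ of degree $d-2$, we also have
$$0=\phi([x^2,v])=\alpha(xv+vx)=2\alpha(xv).$$
Therefore $\alpha(xpq)=\alpha(xqp)=\alpha(pxq)$ for all words $p,q$ of total degree $d-2$. A letter $x$ can thus be moved to any position. So the value of $\alpha$ on a word depends only on its bidegree.

For $i,j\ge1$ with $i+j=d$, it follows that
$$0=\phi([x^i,y^j])=\sum_{r=0}^{i-1}\alpha(x^ry^jx^{i-1-r})=i\,\alpha(x^{i-1}y^j).$$
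Since $\alpha(x^{d-1})=0$ as well, $\alpha=0$. By symmetry, $\phi$ also vanishes on $[y,\mathcal U]$. Finally, $[\mathcal U,\mathcal U]=[x,\mathcal U]+[y,\mathcal U]$. ∎

**Proposition 5.2.** *For $n=4$, the group $G$ contains $\mathrm{SL}_1(R)$.*

*Proof.* By Proposition 4.3, the subgroup $G$ of $R^\times=\mathbb G_m\times(1+\mathfrak m)$ is the product of $\mathbb G_m$ and a unipotent group. So the torsor $\operatorname{Spec}S$ has an $F$-point $Q\in(R\otimes F)^\times$. Since the torsor is defined by a difference ideal,
$$(\sigma^mQ)^{-1}A_mQ\in G(F)\qquad\text{for all }m.$$

Take $m=(2p,0)$ and replace $s$ by $s-p$. We obtain the element
$$g=Q(s+p,t)^{-1}A_{(1,0)}(s+p-1,t)\cdots A_{(1,0)}(s-p,t)\,Q(s-p,t)$$
of $G(F)$. Let $\mathcal O=\mathbb C(t)[[s]]$. For large $p$, both $Q(s\pm p,t)$ are units of $R\otimes\mathcal O$. By (5.1), we then have $g=\alpha\,(s+x)\,\beta$, with $\alpha,\beta$ units of $R\otimes\mathcal O$.

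The logarithmic derivative $g^{-1}\partial_sg$ lies in $\mathfrak g\otimes F$. Put $\gamma=\alpha^{-1}\partial_s\alpha$. Modulo $R\otimes\mathcal O$, we have
$$g^{-1}\partial_sg\equiv\beta^{-1}(s+x)^{-1}\big(1+[\gamma,x]\big)\beta .$$
For $j\geq 1$, the coefficient of $s^{-j-1}$ lies in $\mathfrak g\otimes\mathbb C(t)$, and is congruent to $(-x)^j$ modulo $\mathfrak m^{j+1}$. So the associated graded of $\mathfrak g$ for the $\mathfrak m$-adic filtration contains every $x^j$. By symmetry, it contains every $y^j$.

By Lemma 5.1, the associated graded of $[\mathfrak g,\mathfrak g]$ contains $[R,R]$. Since $[\mathfrak g,\mathfrak g]\subset[R,R]$, the two spaces are equal. ∎

### 5.2. Proof of Theorem A

By (4.1) and (4.3), the expression in part (i) is the sum of the $\mathfrak c$-component of $b$ and a periodic function. This proves (i).

The group $G$ contains $\mathrm{SL}_N(R)$. For $n\ge5$ this follows from Theorem B and Proposition 3.1, and for $n=4$ it is Proposition 5.2. By Proposition 4.3,
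$$G=\operatorname{Det}^{-1}(\mathbb G_m\times\mathfrak b).$$
This is a connected group of dimension $N^2\dim R-\dim\mathfrak c+\dim\mathfrak b$.

The equations in (ii) define a fibre of the smooth homomorphism $\mathrm{GL}_N(R)_K\to(\mathfrak c/\mathfrak b)_K$, whose kernel is $G_K$. This fibre is reduced and irreducible of dimension $\dim G$. It contains the Zariski closure of $P$, which has dimension at least $\dim G$ by Lemma 2.2. The two are therefore equal. ∎

### 5.3. Explicit relations for $\mathfrak M_{0,4}$ and $\mathfrak M_{0,5}$

**5.3.1. The case $\mathfrak M_{0,4}$.** Let $B(s,t)$ be the beta function. Write $P=B(s,t)\sum_vJ_v\,v$, where $v$ runs over the words in $x,y$.

**Proposition 5.3.** *In the space of cyclic words,*
$$\log\sum_vJ_v\,v=\sum_{j\ge1}\frac1{j!}\Big(\psi^{(j-1)}(s)\,x^j+\psi^{(j-1)}(t)\,y^j-\psi^{(j-1)}(s+t)\,(x+y)^j\Big). \tag{5.2}$$

*Proof.* By (5.1), the difference of the two sides is periodic. Take $s,t>0$, replace them by $s+p,t+p$, and let $p\to\infty$. The beta distribution concentrates at $1/2$, so the left side tends to $\log L(1/2)$. Modulo commutators this is $-(x+y)\log2$. The right side has the same limit. ∎

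Thus all the $\kappa_\tau$ vanish. Up to weight $3$, the relations follow from differentiating Euler's formula for $B(s,t)$. The first one which does not comes from the necklace $xyxy$:
$$J_{xyxy}+J_{yxyx}-J_xJ_{yxy}-J_yJ_{xyx}-\tfrac12\big(J_{xy}^2+J_{yx}^2\big)+J_xJ_y\big(J_{xy}+J_{yx}\big)-\tfrac12J_x^2J_y^2=-\tfrac1{12}\psi'''(s+t).$$

For $j\ge2$, the cyclic words $x^j$, $y^j$ and $(x+y)^j$ are linearly independent. Theorem A gives the following counts.

| weight | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| new functions | 1 | 2 | 4 | 8 | 16 | 32 | 64 | 128 | 256 |
| new relations | 0 | 0 | 0 | 1 | 3 | 5 | 11 | 17 | 33 |
| increase in transcendence degree | 1 | 2 | 4 | 7 | 13 | 27 | 53 | 111 | 223 |

These relations are defined over $\mathbb Q$, and there are only countably many polynomials over $\overline{\mathbb Q}$. So for $(s,t)$ outside a countable union of analytic curves, they also generate all algebraic relations over $\overline{\mathbb Q}$ between the numbers $J_v(s,t)$.

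**5.3.2. The case $\mathfrak M_{0,5}$.** Here $N=2$, and $\mathcal U$ has dimensions $1,5,19$ in degrees $0,1,2$. The $e_D$ span $\mathcal U_1$, so the $24$ coordinates of $P$ of weight $\le1$ are algebraically independent over $K$.

In degree $2$, the space $\mathfrak c$ is $\operatorname{Sym}^2\mathcal U_1$, of dimension $15$. For a suitable $\mathfrak S_5$-invariant inner product, the ten $e_D$ are unit vectors with mutual inner products $\pm\frac13$. The Gram matrix of their squares has diagonal entries $1$ and other entries $\frac19$, so these squares are linearly independent. The $76$ coordinates of weight $2$ therefore satisfy exactly five new relations.
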